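\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[A Phase Transition for the Causal Action Principle]{A Phase Transition for Minimizers of the \\ Causal Action Principle in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\M}{\mathfrak{M}}
\renewcommand{\L}{\mathcal{L}}
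\newcommand{\Sact}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We study the causal action principle with constraints for fixed spin dimension~$n$ and large dimension~$k$ of the particle space. The minimizers change their character when the bound~$C$ in the boundedness constraint exceeds its least admissible value, which is of order~$k^2$, by a constant factor. Near the least value the minimal action is of order~$k^2$. For~$n \geq 2$ and even~$k$ we determine all minimizers on an explicit interval; they are totally timelike and include smooth manifolds. Above a universal multiple of~$k^2$, the minimal action is at most~$C^{-D}$ with~$D$ of order~$k^{1/6}/\log k$. In this range every minimizer is almost entirely spacelike, and its effective dimension is at least of order~$D$. In particular, it is not a space-time of fixed dimension with polynomially many cells.
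\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{secintro}
In the theory of causal fermion systems, space-time is the support of a measure on a set of operators, and this measure is selected by the causal action principle (see~\cite{PFP, cfs}). If the particle space is finite-dimensional, minimizers exist~\cite{continuum}. Bernard and Finster~\cite{BF} derived their Euler-Lagrange equations in the presence of constraints, with the long-term aim of deciding whether minimizers have the properties that are assumed of the physical vacuum. As the particle space contains all the states of the Dirac sea, this is a question about particle spaces of large dimension. Most rigorous results on the shape of minimizers concern the compact setting, where the eigenvalues of the operators are prescribed~\cite{continuum, support, sphere}. The full principle has been studied numerically in dimensions two to four~\cite{FJK}. It is pointed out in~\cite[Section~4]{noether} that the regularized Dirac seas themselves are not global minimizers. This leaves the possibility that the minimizers are other configurations of a similar kind, again forming a four-dimensional space-time. The present paper describes the minimizers in large dimensions, and it rules out this possibility in a quantitative sense.

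We work in the setting of~\cite{BF}. Given integers~$n \geq 1$ and~$k \geq 2n$, let~$\F$ consist of the Hermitian $k \times k$-matrices with at most~$n$ positive and at most~$n$ negative eigenvalues. For~$x, y \in \F$, the product~$A_{xy}=xy$ has rank at most~$2n$. We write~$\lambda_1, \ldots, \lambda_{2n}$ for its non-zero eigenvalues, counted with algebraic multiplicities and padded with zeros, and set
\[ |A_{xy}| = \sum_{j=1}^{2n} |\lambda_j| \:,\qquad |A_{xy}^2| = \sum_{j=1}^{2n} |\lambda_j|^2 \:,\qquad
\L(x,y) = |A_{xy}^2| - \frac{1}{2n}\, |A_{xy}|^2 \:. \]
The points~$x,y$ are called {\em{timelike}} separated if all the~$\lambda_j$ are real. The Lagrangian~$\L$ is non-negative. It vanishes precisely if all the~$\lambda_j$ have the same modulus, in which case we speak of {\em{spacelike}} separation. On the set~$\M$ of Borel probability measures on~$\F$ one considers the functionals
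\[ \Sact(\rho) = \iint \L(x,y)\: d\rho(x)\, d\rho(y) \:,\qquad
\T(\rho) = \iint |A_{xy}|^2\: d\rho(x)\, d\rho(y) \]
and the boundedness, trace and identity constraints
\[ \text{(BC)} \;\; \T(\rho) \leq C \:,\qquad
\text{(TC)} \;\; \int \Tr(x)\, d\rho(x) = k \:,\qquad
\text{(IC)} \;\; \int x\, d\rho(x) = \1 \:. \]

\begin{Def} \label{defcap}
The {\bf{causal action principle}} asks for the minimizers of~$\Sact$ in~$\M$ subject to~{\rm{(BC)}} and one of the constraints~{\rm{(TC)}}, {\rm{(IC)}}. The minimal action is denoted by~$\Sact_{\min}(C)$, and~$C_{\min}$ is the infimum of those~$C$ for which the constraints can be met.
\end{Def} \noindent
Unless stated otherwise, our results hold for both versions of the principle.

The first theorem treats values of~$C$ near~$C_{\min}$. We set
\begin{gather*}
\kappa_n = 1 + \frac{1}{2n} \:,\qquad B = \Big( 1 + \frac{1}{n} \Big)^2 \frac{k^3}{k+1} \:, \\
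\Gr = \Big\{ \frac{k}{n}\, \pi \;\Big|\; \text{$\pi$ is an orthogonal projection of rank~$n$} \Big\} \subset \F \:.
\end{gather*}
Moreover, $x_+$ and~$x_-$ denote the restrictions of~$x \otimes x$ to the symmetric and the antisymmetric tensors.

\begin{Thm} \label{thmtime}
For all~$n$ and~$k$,
\beq \label{Cmin}
C_{\min} = \frac{k^3 \big( (n^2+1)\,k - 2n \big)}{n^2\, (k^2-1)} \:,
\eeq
and for every~$C \geq C_{\min}$,
\beq \label{linear}
B - \kappa_n C \;\leq\; \Sact_{\min}(C) \;\leq\; B - \kappa_n C_{\min} \:.
\eeq
Suppose that~$n \geq 2$, that~$k$ is even, and that
\beq \label{C1}
C_{\min} \leq C \leq C_1 := C_{\min} + \frac{k^3\,(k-1)}{n^4\,(k-2)(k+1)} \bigg( 2 \Big\lfloor \frac{n}{2} \Big\rfloor - \frac{n(n-1)}{k-1} \bigg)^2 .
\eeq
Then~$\Sact_{\min}(C) = B - \kappa_n C$. The minimizers are exactly the measures~$\rho \in \M$ with
\beq \label{class}
\supp \rho \subset \Gr\:,\qquad \int x_+ \,d\rho(x) \in \R\, \1 \qquad \text{and} \qquad \T(\rho) = C \:.
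\eeq
Any two points of their support are timelike separated. For each such~$C$, one of the minimizers is supported on a connected homogeneous manifold of positive dimension.
\end{Thm} \noindent
In the physical spin dimension~$n=2$ and for large~$k$, the interval~\eqref{C1} extends from about~$\frac{5}{4} k^2$ to about~$\frac{3}{2} k^2$. By~\eqref{linear}, the minimal action remains of order~$k^2$ as long as~$C \leq \vartheta k^2$ with a fixed~$\vartheta < (1+1/n)^2/\kappa_n$. This threshold is strictly larger than~$\lim_{k} C_{\min}/k^2 = 1+1/n^2$.

Our main result states that the action collapses if~$C$ is increased by a further constant factor.

\begin{Thm} \label{thmspace}
There is a universal constant~$\Theta$, and for every~$n$ there are constants~$c>0$ and~$k_0$, with the following property. Let~$k \geq k_0$, where in the case of~{\rm{(IC)}} we assume that~$n$ divides~$k$, and set
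\[ D = c\; \frac{k^{1/6}}{\log k} \:. \]
Then
\beq \label{collapse}
C^{-3nk} \;\leq\; \Sact_{\min}(C) \;\leq\; C^{-D} \qquad \text{for all~$C \geq \Theta k^2$}\:.
\eeq
\end{Thm} \noindent
Thus between~$C=\vartheta k^2$ and~$C = \Theta k^2$, the minimal action falls from the order~$k^2$ to below~$\exp(-2c\,k^{1/6})$. Letting~$C \rightarrow \infty$, one also sees that without~(BC) the infimum of the action is zero for~$k \geq k_0$. For~$n=2$ this effect is familiar (see~\cite{FJK}). For~$n=1$ it appears to be new.

The collapse has strong consequences for every minimizer. Distances in~$\F$ are measured with the operator norm.

\begin{Thm} \label{thmstructure}
Let~$k$ and~$D$ be as in Theorem~\ref{thmspace}, and let~$\rho$ be a minimizer for a parameter~$C \geq \Theta k^2$. The last condition holds automatically if
\beq \label{hierarchy}
\int \Tr(x^2)\, d\rho(x) \geq 2 \sqrt{\Theta}\: k^2 \:.
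\eeq
Then the following statements hold.
\begin{itemize}
\item[(a)] The pairs~$(x,y)$ with~$\L(x,y) > C^{-D/2}$ have measure at most~$C^{-D/2}$.
\item[(b)] For every~$x \in \F$ with~$\Tr x \neq 0$, the ball of radius~$|\Tr x|/(54 n^2)$ around~$x$ has measure at most~$5 n^2\, C^{-D/2}/(\Tr x)^2$.
\item[(c)] At least~$C^{D-1}$ sets of diameter at most~$k/(108 n^2)$ are needed to cover the support of~$\rho$.
\item[(d)] If the support of~$\rho$ lies in the image of a map~$[0,1]^d \rightarrow \F$ with Lipschitz constant at most~$C^p$ (for the maximum norm on the cube and some~$p \geq 0$), then
\[ d \geq \frac{D-1}{p+1} \:. \]
\end{itemize}
\end{Thm} \noindent
To interpret this result, recall two features of a Dirac sea of mass~$m$ in a finite box, regularized on the length scale~$\varepsilon$. First, the ratio~$\|x\|/|\Tr x|$ is very large, namely of the order~$(m \varepsilon)^{-1}$ (cf.~\cite[Section~2.5]{cfs}). This puts the system in the range~\eqref{hierarchy}. Second, its space-time is parametrized by four coordinates, with a Lipschitz constant that is polynomial in the parameters. By Theorem~\ref{thmstructure}, no minimizer on a large particle space has both features, whatever the value of~$C$. This remains true if four is replaced by any fixed dimension.

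The mechanism behind Theorem~\ref{thmspace} is visible for~$n=1$. Take~$\xi$ in a complex Hilbert space, regarded as a real Euclidean space with complex structure~$J$, and a real unit vector~$w$ orthogonal to this space. The matrix
\[ x = (\xi+w)(\xi+w)^T - (J\xi)(J\xi)^T \]
has trace one. Two such matrices are spacelike separated as soon as
\[ |w \cdot w'| \leq 2\, |\im \la \xi, \xi' \ra| \:. \]
The trace is thus carried by the vectors~$w$, of which exponentially many can be made almost orthogonal. It remains to find very many vectors~$\xi$ whose symplectic products stay away from zero. At the same time, the typical scalar products must be of order~$k^{-1/2}$, since otherwise~$\T$ would be much larger than~$C_{\min}$.

Several of our tools come from other fields. The inequalities behind Theorem~\ref{thmtime} are variants of the Welch bound~\cite{welch}, and the middle condition in~\eqref{class} is a weak form of a Grassmannian design property~\cite{roy}. For rank one projections, the minimality of the invariant measure was shown in~\cite[Section~1.5]{continuum}. The vectors~$\xi$ are obtained by hashing the prefixes of binary words, an idea from protocols for comparing two integers~\cite{nisan} and from fingerprinting~\cite{BCWW}. Their overlaps are controlled with graphs of polynomials, as in~\cite{NW, devore}. For very large~$C$ we use a self-similar iteration which resembles the one in~\cite{LZ}.

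Section~\ref{secprelim} contains the estimates that hold for all measures. Theorem~\ref{thmtime} is proved in Section~\ref{sectime}, and Theorem~\ref{thmspace} in Section~\ref{secspace}. In Section~\ref{secstructure} we deduce Theorem~\ref{thmstructure}, carry it over to the action with a Lagrange multiplier for~(BC), and say what remains open.

\section{Preliminaries} \label{secprelim}
\subsection{The Second Moments}
We write~$\|.\|$ for the operator norm and~$\|.\|_2$ for the Hilbert-Schmidt norm. The matrices~$x_\pm$ act on spaces of dimension~$d_\pm = k(k \pm 1)/2$. Since at most~$n$ eigenvalues of~$x \in \F$ have the sign of~$\Tr x$, the Schwarz inequality gives
\beq \label{trace}
(\Tr x)^2 \leq n\, \Tr(x^2) \:,
\eeq
with equality only for multiples of orthogonal projections of rank~$n$. For~$\rho \in \M$ we set
\[ m_1 = \int (\Tr x)^2\, d\rho \:,\qquad m_2 = \int \Tr (x^2)\, d\rho \:,\qquad X_\pm = \int x_\pm \,d\rho \:. \]

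\begin{Lemma} \label{lemmamoment}
If~$\T(\rho)$ is finite, then
\beq \label{m2}
m_2 \leq 2k\, \sqrt{\T(\rho)} \:.
\eeq
Hence the matrices~$X_\pm$ exist, and~$\Tr X_\pm = (m_1 \pm m_2)/2$. Moreover,
\beq \label{welch}
\T(\rho) \geq \|X_+\|_2^2 + \|X_-\|_2^2 \qquad \text{and} \qquad
\Sact(\rho) + \kappa_n \T(\rho) \geq 2\, \|X_+\|_2^2 \:,
\eeq
and both are equalities if~$\rho$ is supported on positive semi-definite matrices.
\end{Lemma}
\begin{proof} We have~$2 \Tr x_\pm = (\Tr x)^2 \pm \Tr(x^2)$ and~$2 \Tr(x_\pm y_\pm) = (\sum_j \lambda_j)^2 \pm \sum_j \lambda_j^2$. Therefore
\begin{align*}
\Tr(x_+ y_+) + \Tr(x_- y_-) &\leq |A_{xy}|^2 \:, \\
2 \Tr(x_+ y_+) &\leq |A_{xy}|^2 + |A_{xy}^2| = \L(x,y) + \kappa_n\, |A_{xy}|^2 \:.
\end{align*}
If~$x$ and~$y$ are positive semi-definite, then all the~$\lambda_j$ are non-negative, and equality holds in both lines. The second line also shows that~$\Tr(x_+ y_+) \leq |A_{xy}|^2$. Integrating this over~$U \times U$ for a bounded Borel set~$U$, we get
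\[ \T(\rho) \geq \Big\| \int_U x_+ \,d\rho \Big\|_2^2 \geq \frac{1}{d_+} \Big( \frac{1}{2} \int_U \Tr(x^2)\, d\rho \Big)^2 . \]
Exhausting~$\F$ and using~$d_+ \leq k^2$ gives~\eqref{m2}. The two pointwise inequalities can now be integrated over~$\F \times \F$, which yields~\eqref{welch}.
\end{proof}

\subsection{The Lagrangian near the Diagonal}
Nearby points cannot be spacelike separated unless their trace is small. This turns an upper bound for the action into a lower bound for the size of the support.

\begin{Lemma} \label{lemmadiag}
Let~$x,y,z \in \F$ and~$t = |\Tr x|$. If~$y$ and~$z$ have distance at most~$t/(54n^2)$ from~$x$, then~$\L(y,z) \geq t^4/(18 n^4)$.
\end{Lemma}
\begin{proof} We may assume that~$t>0$. Put~$\nu = \|x\|$, so that~$t \leq n \nu$. List the eigenvalues of~$x$ as~$a_1, \ldots, a_n, -b_1, \ldots, -b_n$ and~$k-2n$ zeros, where~$a_i, b_i \geq 0$. Then~$|a_i - b_i| \geq t/n$ for some~$i$. Hence~$x^2$ has the eigenvalue~$\nu^2$, and at most~$2n-1$ of its eigenvalues exceed~$\nu^2 - \nu t/n$, a number which is at least~$(\nu - t/n)^2$.

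Next, $\|yz - x^2\| \leq r := \nu t/(18 n^2)$. As~$x^2$ is Hermitian, the spectra of the matrices on the segment from~$x^2$ to~$yz$ lie in the union of the closed discs of radius~$r$ around the eigenvalues of~$x^2$. By continuity, each component of this union contains equally many eigenvalues of~$x^2$ and of~$yz$. There are at most~$2n+1$ distinct discs. So the two spectra can be matched with an error of at most~$(4n+1)\, r \leq \nu t/(3n)$.

It follows that one of the eigenvalues~$\lambda_1, \ldots, \lambda_{2n}$ of~$yz$ has modulus at least~$\nu^2 - \nu t/(3n)$, while another has modulus at most~$\nu^2 - 2\nu t/(3n)$. These moduli differ by at least~$t^2/(3n^2)$. The Lagrangian is the sum of the squared deviations of the~$|\lambda_j|$ from their mean, and so it is at least half the square of this difference.
\end{proof}

\begin{Lemma} \label{lemmacover}
Let~$k \geq 9n$, and suppose that~$\rho \in \M$ satisfies~{\rm{(BC)}} and~{\rm{(TC)}}. If the set of all~$x \in \supp \rho$ with~$\|x\|_2 \leq R := 8 \sqrt{nC}$ is covered by~$N$ sets of diameter at most~$k/(108 n^2)$, then
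\[ \Sact(\rho) \geq \frac{1}{C N} \:. \]
\end{Lemma}
\begin{proof} Let~$\Omega$ be the set of all~$x \in \supp \rho$ with~$\|x\|_2 \leq R$ and~$\Tr x \geq k/2$. By~\eqref{trace} and~\eqref{m2}, the integral of~$|\Tr x|$ over~$\{\|x\|_2 > R\}$ is at most~$\sqrt{n}\, m_2/R \leq k/4$. Thus~(TC) gives
\[ k \leq \frac{k}{4} + \frac{k}{2} + \sqrt{n}\, R\, \rho(\Omega) \:,\qquad \text{that is,} \qquad \rho(\Omega) \geq \frac{k}{32\, n \sqrt{C}} \:. \]
Using the closures of the covering sets, we partition~$\Omega$ into Borel sets~$\Omega_1, \ldots, \Omega_N$ of diameter at most~$k/(108n^2)$. By Lemma~\ref{lemmadiag}, $\L \geq k^4/(288\, n^4)$ on each~$\Omega_i \times \Omega_i$. Hence
\[ \Sact(\rho) \geq \frac{k^4}{288\, n^4} \sum_{i=1}^N \rho(\Omega_i)^2 \geq \frac{k^4}{288\, n^4}\: \frac{\rho(\Omega)^2}{N} \geq \frac{k^6}{288 \cdot 1024\; n^6}\: \frac{1}{CN} \geq \frac{1}{CN} \:. \qedhere \]
\end{proof}

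\section{The Timelike Phase} \label{sectime}
\subsection{Lower Bounds and the Case of Equality}
Since~(IC) implies~(TC), it suffices to prove lower bounds under~(TC). This constraint and~\eqref{trace} give
\beq \label{m12}
m_1 \geq k^2 \qquad \text{and} \qquad m_2 \geq \frac{m_1}{n} \:.
\eeq
Both are equalities if and only if~$\supp \rho \subset \Gr$.

\begin{Lemma} \label{lemmaB}
Let~$\rho \in \M$ satisfy~{\rm{(TC)}}. Then~$\Sact(\rho) + \kappa_n \T(\rho) \geq B$. Equality holds if and only if~$\supp \rho \subset \Gr$ and~$X_+ \in \R\, \1$. In this case~$\rho$ also satisfies~{\rm{(IC)}}.
\end{Lemma}
\begin{proof} We may assume that~$\T(\rho)$ is finite. By~\eqref{welch} and~\eqref{m12},
\[ \Sact(\rho) + \kappa_n \T(\rho) \geq 2\, \|X_+\|_2^2 \geq \frac{(m_1+m_2)^2}{2 d_+} \geq B \:. \]
The last step is an equality if and only if~$\supp \rho \subset \Gr$, and then so is the first. The middle step is an equality if and only if~$X_+ \in \R\, \1$.

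Extend~$x_+$ by zero on the antisymmetric tensors. Its partial trace over the second factor is~$(x \Tr x + x^2)/2$, which for~$x \in \Gr$ equals~$(k+k/n)\, x/2$. The partial trace of the projection to the symmetric tensors is a multiple of the identity. Therefore, in the case of equality, $\int x\, d\rho$ is a multiple of the identity. By~(TC) it equals~$\1$.
\end{proof}

\begin{proof}[Proof of~\eqref{Cmin} and~\eqref{linear}] According to~\eqref{welch},
\[ \T(\rho) \geq \frac{(m_1+m_2)^2}{4 d_+} + \frac{(m_1-m_2)^2}{4 d_-} \:. \]
The right side is increasing in~$m_2$ for~$m_2 \geq m_1/k$, and it is homogeneous of degree two. In the region~\eqref{m12} it is therefore minimal at~$m_1=k^2$, $m_2 = k^2/n$, where it takes the value stated in~\eqref{Cmin}. For the unitarily invariant measure on~$\Gr$, both~$X_+$ and~$X_-$ are multiples of the identity by Schur's lemma. So this measure attains the value~\eqref{Cmin}. By Lemma~\ref{lemmaB} it satisfies~(IC) and has action~$B-\kappa_n C_{\min}$. The left inequality in~\eqref{linear} is immediate from the same lemma.
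\end{proof}

\subsection{Orbits of the Symplectic Group}
Let~$n \geq 2$ and let~$k$ be even. We fix an antiunitary map~$\J$ on~$\C^k$ with~$\J^2=-\1$. The unitary matrices commuting with~$\J$ form the compact symplectic group~$G$. It is connected and acts irreducibly on~$\C^k$ and on the symmetric tensors. The antisymmetric tensors split into the line spanned by
\[ \chi = k^{-1/2} \sum_{i=1}^k e_i \otimes \J e_i \qquad \text{($e_i$ any orthonormal basis)} \]
and its orthogonal complement, which is irreducible and non-trivial (see~\cite[Lectures~16 and~17]{FH}).

\begin{proof}[Proof of Theorem~\ref{thmtime}] For~$x = (k/n)\, \pi \in \Gr$, let~$\rho_\pi$ be the $G$-invariant probability measure on the orbit of~$x$. This orbit is connected, and by irreducibility it is not a point. Schur's lemma shows that~$X_+ \in \R\, \1$, so that~$\rho_\pi$ gives equality in Lemma~\ref{lemmaB}. Likewise, $X_-$ is scalar on~$\chi^\perp$ and has on~$\chi$ the eigenvalue
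\[ \la \chi, (x \otimes x)\, \chi \ra = \frac{1}{k}\, \Tr \big( x\, \J^{-1} x \J \big) = \frac{k \nu}{n^2} \:,\qquad \nu := \Tr \big( \pi\, \J^{-1} \pi \J \big) \:. \]
The mean eigenvalue of~$X_-$ is~$\Tr(X_-)/d_- = k \nu_0/n^2$ with~$\nu_0 = n(n-1)/(k-1)$. Using the case of equality in~\eqref{welch}, we obtain
\[ \T(\rho_\pi) = C_{\min} + \frac{d_-}{d_- -1}\: \frac{k^2}{n^4}\: (\nu - \nu_0)^2 \:,\qquad \frac{d_-}{d_- -1} = \frac{k(k-1)}{(k-2)(k+1)} \:. \]

Choose an orthonormal basis of the form~$f_1, \J f_1, \ldots, f_{k/2}, \J f_{k/2}$. The projection to the span of~$f_1, \ldots, f_n$ has~$\nu=0$. The projection to the span of the first~$n$ basis vectors has~$\nu = 2 \lfloor n/2 \rfloor$, which is larger than~$\nu_0$. As~$\Gr$ is connected, $\nu$ takes all intermediate values. Hence every~$C \in [C_{\min}, C_1]$ equals~$\T(\rho_\pi)$ for some~$\pi$, and then~$\Sact(\rho_\pi) = B - \kappa_n C$.

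Every admissible measure satisfies~$\Sact(\rho) \geq B - \kappa_n \T(\rho) \geq B - \kappa_n C$. By Lemma~\ref{lemmaB}, both are equalities precisely under the conditions~\eqref{class}. Finally, a product of two matrices in~$\Gr$ has real eigenvalues.
\end{proof}

For~$n=2$ one finds~$C_1 = 3k^3/(2k+2)$. The corresponding orbit is the quaternionic projective space of real dimension~$2k-4$, which for~$k=4$ is the four-sphere. We also note that~$\int |A_{xy}|^2\, d\rho_\pi(y)$ is constant on the orbit, while~(BC) holds with equality. For~$C_{\min} < C \leq C_1$, these minimizers are thus singular in the terminology of~\cite[Section~3.3]{BF}. This gives a negative answer to the question raised there whether all minimizers are regular.

\section{The Spacelike Phase} \label{secspace}
Until Section~\ref{secgeneral} we take~$n=1$ and work with real symmetric matrices. The letter~$c$ denotes positive universal constants. We use Hoeffding's inequality~\cite{hoeffding} in the form
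\beq \label{hoeffding}
\Prob \Big( \big| \textstyle\sum_i c_i \epsilon_i \big| > t \Big) \leq 2 \exp \Big( -\displaystyle\frac{t^2}{2 \sum_i c_i^2} \Big) \:,
\eeq
where the~$c_i$ are real and the~$\epsilon_i$ are independent uniformly distributed signs.

\subsection{A Criterion for Spacelike Separation}
Let~$W \subset \R^k$ be a subspace with an orthogonal map~$J : W \rightarrow W$ satisfying~$J^2=-\1$. Then~$W$ is a complex Hilbert space with scalar product
\[ \la \xi, \xi' \ra = \xi \cdot \xi' + i\, (J\xi) \cdot \xi' \:. \]
For~$\xi \in W$ and~$w \in \R^k$ we define
\[ x(\xi, w) = (\xi+w)(\xi+w)^T - (J\xi)(J\xi)^T \in \F \:. \]
In order to accommodate~(IC), we do not ask that~$w$ be orthogonal to~$W$. To two pairs~$(\xi,w)$ and~$(\xi',w')$ we associate the quantities
\begin{align}
\mu &= \min \big( |\re \la \xi, \xi' \ra|,\: |\im \la \xi, \xi' \ra| \big) \:, \notag \\
\eta &= |w \cdot w'| + |w \cdot \xi'| + |w \cdot J\xi'| + |w' \cdot \xi| + |w' \cdot J\xi| \:, \label{eta} \\
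Y &= \big( \sqrt{2}\: |\la \xi, \xi' \ra| + \eta \big)^4 \:. \notag
\end{align}

\begin{Lemma} \label{lemmacrit}
The matrices~$x = x(\xi,w)$ and~$y=x(\xi',w')$ satisfy~$|A_{xy}|^2 \leq Y$. If~$\eta \leq 2 \mu$, then~$\L(x,y)=0$.
\end{Lemma}
\begin{proof} Let~$\Psi$ be the $2 \times k$-matrix with rows~$\xi+w$ and~$J\xi$, and define~$\Psi'$ in the same way. With~$\Sigma = \mathrm{diag}(1,-1)$ we have~$x = \Psi^T \Sigma \Psi$. Hence~$\lambda_1, \lambda_2$ are the eigenvalues of the real matrix~$\Sigma P \Sigma P^T$, where~$P = \Psi \Psi'^T$. Writing~$\la \xi, \xi' \ra = \alpha + i \beta$, we have
\[ P = \begin{pmatrix} \alpha + e_1 & -\beta + e_2 \\ \beta + e_3 & \alpha \end{pmatrix} \qquad \text{with} \qquad |e_1|+|e_2|+|e_3| \leq \eta \:. \]
The sum of the moduli of the eigenvalues is at most the trace norm. This gives
\[ |A_{xy}| \leq \|P\|_2^2 \leq \big( \sqrt{2}\, |\alpha+i \beta| + \eta \big)^2 \:. \]

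The matrix~$\Sigma P \Sigma P^T$ has trace~$P_{11}^2 + P_{22}^2 - P_{12}^2 - P_{21}^2$ and determinant~$(\det P)^2$. Its discriminant therefore factorizes,
\begin{align*}
(\lambda_1 - \lambda_2)^2 &= \big[ (P_{11}-P_{22})^2 - (P_{12}-P_{21})^2 \big] \big[ (P_{11}+P_{22})^2 - (P_{12}+P_{21})^2 \big] \\
&= \big[ e_1^2 - (2 \beta + e_3 - e_2)^2 \big] \big[ (2 \alpha + e_1)^2 - (e_2+e_3)^2 \big] \:.
\end{align*}
If~$\eta \leq 2\mu$, the first factor is non-positive and the second is non-negative. Then the eigenvalues are complex conjugates of each other, and the Lagrangian vanishes.
\end{proof}

\begin{Lemma} \label{lemmarandom}
Let~$(\xi,w)$ be a random pair with finitely many values. Suppose that~$(\xi,-w)$ has the same distribution, and that~$\E\, w w^T = \sigma \1$ with~$\sigma>0$. Then there is~$\rho \in \M$ satisfying~{\rm{(IC)}} and
\[ \T(\rho) \leq \sigma^{-4}\; \E\, Y \:,\qquad \Sact(\rho) \leq \sigma^{-4}\; \E \big( Y\, 1_{\{\eta > 2 \mu\}} \big) \:, \]
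where~$\mu$, $\eta$ and~$Y$ are formed with an independent copy~$(\xi',w')$.
\end{Lemma}
\begin{proof} Let~$\rho$ be the average of the distributions of~$\sigma^{-1} x(\xi,w)$ and~$\sigma^{-1} x(J\xi,w)$. The matrix~$\xi \xi^T - (J\xi)(J\xi)^T$ changes sign if~$\xi$ is replaced by~$J\xi$, and the terms linear in~$w$ have mean zero. This proves~(IC). Replacing~$\xi$ by~$J\xi$, or~$\xi'$ by~$J\xi'$, multiplies~$\la \xi, \xi' \ra$ by~$\pm i$ and leaves~$\mu$, $\eta$ and~$Y$ unchanged. The estimates now follow from Lemma~\ref{lemmacrit} and the inequality~$\L(x,y) \leq |A_{xy}|^2$.
\end{proof}

\subsection{Vectors with Non-Vanishing Symplectic Products}
The next lemma provides exponentially many vectors in a space of polynomial dimension.

\begin{Lemma} \label{lemmacode}
For every integer~$\ell \geq 2$ there are vectors~$\zeta(a) \in \C^{100 \ell^3}$, indexed by the words~$a \in \{0,1\}^\ell$, with the following properties. All their entries have modulus~$1/(10 \ell)$, so that~$|\zeta(a)|^2 = \ell$. If two distinct words~$a,b$ first differ at position~$j$, then
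\[ \re \la \zeta(a), \zeta(b) \ra \geq \frac{1}{2} \:,\qquad |\im \la \zeta(a), \zeta(b) \ra| \geq \frac{1}{2} \:,\qquad |\la \zeta(a), \zeta(b) \ra| \leq j+1 \:. \]
\end{Lemma}
\begin{proof} Put~$m = 100 \ell^2$. For every binary word~$v$ of length less than~$\ell$, including the empty word, choose a unit vector~$\varphi(v) \in \{\pm m^{-1/2}\}^m$ uniformly and independently at random. Set
\[ \zeta(a) = \bigoplus_{l=1}^\ell e^{i \pi a_l/4}\: \varphi(a_1 \ldots a_{l-1}) \:. \]
If~$a$ and~$b$ first differ at position~$j$, their prefixes agree in the first~$j$ summands. Hence
\[ \la \zeta(a), \zeta(b) \ra = (j-1) + e^{\pm i \pi/4} + \Delta \:, \]
where~$\Delta$ is the contribution of the summands with~$l>j$. All the prefixes occurring in~$\Delta$ are distinct. Thus~$\Delta$ is a linear combination of at most~$\ell m$ independent signs, with coefficients of modulus~$1/m$. By~\eqref{hoeffding}, each of~$|\re \Delta|$ and~$|\im \Delta|$ exceeds~$1/5$ with probability at most~$2 e^{-m/(50 \ell)} = 2 e^{-2 \ell}$. There are fewer than~$4^\ell/2$ unordered pairs of words, and~$2\, (4/e^2)^\ell < 1$. So for some choice of the~$\varphi(v)$, both bounds hold for all pairs. Since~$1/\sqrt{2} - 1/5 > 1/2$, the result follows.
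\end{proof} \noindent
We also use the unit vectors~$z(b) = \zeta(b)/\sqrt{\ell}$. For~$b \neq b'$ they satisfy
\beq \label{margin}
\re \la z(b), z(b') \ra \geq \frac{1}{2 \ell} \:,\qquad |\im \la z(b), z(b') \ra| \geq \frac{1}{2 \ell} \:.
\eeq

\subsection{Measures with~$\T$ of the Minimal Order}
The scalar products in~\eqref{margin} are much larger than~$k^{-1/2}$, so that these vectors alone would give a large value of~$\T$. We therefore place about~$k^2$ copies of them on subspaces with very small overlaps. A second, short code separates the copies from each other.

\begin{Prp} \label{prpA}
For all sufficiently large~$k$ there is~$\rho \in \M$ satisfying~{\rm{(IC)}} and
\[ \T(\rho) \leq 2 \cdot 10^{10}\, k^2 \:,\qquad \Sact(\rho) \leq \exp \big( -c\, k^{1/6} \big) \:. \]
\end{Prp}
\begin{proof} Let~$q$ be the power of two with~$3q^2 \leq k < 12 q^2$, and let~$\Fq$ be the field with~$q$ elements. Set
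\[ \ell_0 = 4 \log_2 q \qquad \text{and} \qquad \ell = \big\lfloor (q/100)^{1/3} \big\rfloor \:. \]
For large~$k$ we have~$q/2 \leq 100 \ell^3 \leq q$ and~$200 \ell_0^3 \leq q^2$. We can thus split~$\R^k$ into coordinate subspaces,
\[ \R^k = E_0 \oplus \bigoplus_{s,t \in \Fq} E_{s,t} \:,\qquad \dim E_0 = 200 \ell_0^3 \:,\qquad 2 \leq \dim E_{s,t} \leq 12 \:. \]
We identify~$E_0$ with~$\C^{100 \ell_0^3}$, and the first two coordinates of~$E_{s,t}$ with a complex line~$\C e_{s,t}$. The sum of these complex spaces is our~$W$.

There are~$q^4 = 2^{\ell_0}$ polynomials~$f$ over~$\Fq$ of degree at most three. We identify them with the words of length~$\ell_0$ by an arbitrary bijection, and write~$\zeta_0(f) \in E_0$ for the vectors of Lemma~\ref{lemmacode} of this length. The vectors~$z(b)$ with~$b \in \{0,1\}^\ell$ are padded with zeros so that their entries~$z_s(b)$ are indexed by~$s \in \Fq$. Note that~$|z_s(b)|^2 \leq 2/q$.

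Now choose~$f$ and~$b$ uniformly and independently at random, and set
\[ \xi = \xi_0 + \xi_1 \:,\qquad \xi_0 = \sqrt{80/q}\;\, \zeta_0(f) \:,\qquad \xi_1 = \sum_{s \in \Fq} z_s(b)\: e_{s, f(s)} \:. \]
The vector~$w$ has the entries~$\pm q^{-1}$ on~$E_0$ and~$\pm q^{-1/2}$ on the spaces~$E_{s,f(s)}$, with independent random signs. Its other entries vanish. As~$f(s)$ is uniformly distributed for every~$s$, Lemma~\ref{lemmarandom} applies with~$\sigma = q^{-2}$. Let~$w_0$ be the component of~$w$ in~$E_0$. Then~$|w_0|^2 = 200 \ell_0^3/q^2$ and~$|\xi_0|^2 = 80 \ell_0/q$. Consequently, for large~$k$,
\beq \label{sizes}
|w_0|^2 \leq \frac{1}{q} \:,\qquad |w_0|\, |\xi_0| \leq \frac{1}{q} \:,\qquad |\xi|^2 \leq 2 \:,\qquad |w|^2 \leq 13 \:.
\eeq
We consider an independent copy~$(f',b',w')$ and distinguish two cases.

Suppose first that~$f \neq f'$, and let~$j$ be the first position where the corresponding words differ. A given value of~$j$ occurs with probability~$2^{-j}$. The graphs of~$f$ and~$f'$ meet in at most three points, whence~$|\la \xi_1, \xi_1' \ra| \leq 6/q$. Together with Lemma~\ref{lemmacode}, this gives
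\[ \mu \geq \frac{40-6}{q} = \frac{34}{q} \qquad \text{and} \qquad |\la \xi, \xi' \ra| \leq \frac{83\, (j+1)}{q} \:. \]
Each point of intersection contributes at most~$12/q$ to the first term in~\eqref{eta}, and at most~$2/q$ to each of the other four terms. By~\eqref{sizes}, the space~$E_0$ contributes at most~$1/q$ to each term. Hence
\[ \eta \leq \frac{37 + 4 \cdot 7}{q} = \frac{65}{q} \leq 2 \mu \qquad \text{and} \qquad Y \leq \frac{150^4\, (j+1)^4}{q^4} \:. \]
So this case does not contribute to the action. Since~$\sum_{j \geq 1} 2^{-j} (j+1)^4 = 299$, it contributes at most~$299 \cdot 150^4\, q^{-4}$ to~$\E\, Y$.

The remaining case~$f=f'$ has probability~$q^{-4}$. Here~\eqref{sizes} gives~$\eta \leq 34$ and~$Y \leq 37^4$. Adding the two cases, we conclude that
\[ \T(\rho) \leq \big( 299 \cdot 150^4 + 37^4 \big)\, q^4 \leq 2 \cdot 10^{10}\, k^2 \:. \]
If~$f=f'$ and~$b \neq b'$, then~$\la \xi, \xi' \ra = |\xi_0|^2 + \la z(b), z(b') \ra$, and thus~$\mu \geq 1/(2 \ell)$ by~\eqref{margin}. Conditioned on~$f$, $b$ and~$b'$, each of the five scalar products in~\eqref{eta} is a linear combination of independent signs. The squares of its coefficients sum to at most~$13/q$. By~\eqref{hoeffding}, its modulus exceeds~$1/(5 \ell)$ with probability at most
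\[ 2 \exp \Big( -\frac{q}{650\, \ell^2} \Big) \leq 2\, e^{-\ell/7} \:. \]
Hence~$\eta > 2 \mu$ has conditional probability at most~$10\, e^{-\ell/7}$. As~$b=b'$ has probability~$2^{-\ell}$, we obtain
\[ \Sact(\rho) \leq 37^4\, q^4\, \big( 2^{-\ell} + 10\, e^{-\ell/7} \big) \:. \]
The claim follows because~$\ell$ is of order~$k^{1/6}$.
\end{proof}

\subsection{Self-Similar Measures}
For large~$C$ we need a number of points which grows like a high power of~$C$, while the dimension stays fixed. To this end we repeat the code on smaller and smaller scales, using the group law of the Heisenberg group to decouple the scales.

\begin{Prp} \label{prpB}
For all sufficiently large~$k$ and every~$C \geq k^{32}$ there is~$\rho \in \M$ satisfying~{\rm{(IC)}} and
\[ \T(\rho) \leq C \:,\qquad \Sact(\rho) \leq C^{-c\, k^{1/3}/\log k} \:. \]
\end{Prp}
\begin{proof} Let~$\ell$ be the largest integer with~$2 + 200 \ell^3 \leq k$, and embed~$W = \C \oplus \C^{100 \ell^3}$ isometrically in~$\R^k$. We set
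\[ \delta = \frac{1}{24 \ell} \:,\qquad r = \Big\lfloor \frac{\log C}{32 \log k} \Big\rfloor \geq 1 \:,\qquad \omega = \im \la .\,,. \ra \:. \]
Choose words~$b^1, \ldots, b^r \in \{0,1\}^\ell$ uniformly and independently at random, and define
\[ Z_u = \delta^{u-1} z(b^u) \:,\qquad \theta = \sum_{u<v} \omega(Z_u, Z_v) \:,\qquad \xi = \Big( 2 - \frac{i \theta}{2},\; \sum_{u=1}^r Z_u \Big) \:. \]
As~$\delta \leq 1/48$, we have~$(1-\delta)^{-2} - 1 \leq 3 \delta$. It follows that~$|\theta| \leq 1$ and~$|\xi|^2 \leq 6$. Moreover, $\re \la \xi, \xi' \ra \geq 2$ for any two such vectors.

Consider two different sequences of words, and let~$j$ be the first index at which they differ. We have
\[ \omega(\xi, \xi') = \theta - \theta' + \sum_{u,v} \omega(Z_u, Z'_v) \:. \]
In the double sum, the terms with both indices less than~$j$ cancel by antisymmetry. The terms with exactly one index less than~$j$ add up to~$\sum_{u<j \leq v} \omega(Z_u, Z'_v - Z_v)$. This cancels the terms of~$\theta-\theta'$ with~$u<j$. What remains is
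\[ \omega(\xi, \xi') = \sum_{u,v \geq j} \omega(Z_u, Z'_v) + \sum_{j \leq u<v} \big( \omega(Z_u, Z_v) - \omega(Z'_u, Z'_v) \big) \:. \]
By~\eqref{margin}, the term~$\omega(Z_j, Z_j')$ has modulus at least~$12\, \delta^{2j-1}$. The moduli of all other terms sum to at most
\[ 2\, \delta^{2j-2} \big( (1-\delta)^{-2} - 1 \big) \leq 6\, \delta^{2j-1} \:. \]
Hence~$\mu \geq 6\, \delta^{2r}$.

Let~$w \in \R^k$ have the entries~$\pm \delta^{2r}/\sqrt{k}$, with random signs independent of each other and of~$\xi$. Then Lemma~\ref{lemmarandom} applies with~$\sigma = \delta^{4r}/k$. We always have
\[ \eta \leq |w|^2 + 4 \sqrt{6}\: |w| \leq 11\, \delta^{2r} \qquad \text{and} \qquad Y \leq 10^4 \:. \]
Thus~$\eta > 2\mu$ can occur only if the two sequences of words coincide, which has probability~$2^{-\ell r}$. For large~$k$ we have~$\delta^{-16r} \leq k^{16 r} \leq \sqrt{C}$ and~$10^4 k^4 \leq \sqrt{C}$, so that~$10^4 \sigma^{-4} \leq C$. We conclude that
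\[ \T(\rho) \leq C \qquad \text{and} \qquad \Sact(\rho) \leq C\; 2^{-\ell r} \:. \]
Since~$r \geq \log C/(64 \log k)$ and~$\ell$ is of order~$k^{1/3}$, this is the assertion.
\end{proof}

\subsection{General Spin Dimension} \label{secgeneral}
\begin{proof}[Proof of Theorem~\ref{thmspace}] Put~$k' = \lfloor k/n \rfloor$ and~$\gamma = k/(n k') \in [1,2]$. Given a measure~$\rho'$ for spin dimension one on~$\C^{k'}$ which satisfies~(IC), let~$\rho$ be its image under the map
\[ x \mapsto \gamma\, (x \otimes \1_{\C^n}) \oplus 0 \in \F \:. \]
Then~$\rho$ satisfies~(TC), and it satisfies~(IC) if~$n$ divides~$k$. The map multiplies the eigenvalues of~$A_{xy}$ by~$\gamma^2$ and repeats each of them~$n$ times. Hence
\[ \T(\rho) = \gamma^4 n^2\, \T(\rho') \qquad \text{and} \qquad \Sact(\rho) = \gamma^4 n\, \Sact(\rho') \:. \]

We take~$\Theta = 10^{12}$. If~$\Theta k^2 \leq C \leq k^{33}$, we choose~$\rho'$ from Proposition~\ref{prpA}. Then~$\T(\rho) \leq \Theta k^2$ and~$\Sact(\rho) \leq 16 n \exp(-c\, k'^{1/6})$. Since~$\log C \leq 33 \log k$, this gives the upper bound in~\eqref{collapse} for large~$k$, with a constant depending on~$n$. If~$C > k^{33}$, we apply Proposition~\ref{prpB} with~$C' = C/(16 n^2)$. For~$k \geq 16 n^2$, this number is at least~$k'^{32}$ and at least~$\sqrt{C}$. The upper bound follows again.

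For the lower bound we apply Lemma~\ref{lemmacover}. Every~$x \in \F$ with~$\|x\|_2 \leq R$ can be written as
\[ x = \sum_{i=1}^n \psi_i \psi_i^* - \sum_{i=n+1}^{2n} \psi_i \psi_i^* \qquad \text{with~$\psi_i \in \C^k$ and~$|\psi_i| \leq \sqrt{R}$}\:. \]
Let~$\varepsilon = k/(864\, n^3 R)$, which is less than one. The ball of radius~$\sqrt{R}$ in~$\C^k$ contains an $\varepsilon \sqrt{R}$-net with at most~$(3/\varepsilon)^{2k}$ points. Replacing each~$\psi_i$ by the nearest point of the net changes~$x$ by at most~$4 n \varepsilon R = k/(216 n^2)$. Thus the hypothesis of Lemma~\ref{lemmacover} holds with~$N \leq (3/\varepsilon)^{4nk}$. As~$R = 8 \sqrt{nC}$, we have~$3/\varepsilon \leq \sqrt{C}$ once~$k$ is large in terms of~$n$. It follows that every admissible measure has action at least~$C^{-2nk-1} \geq C^{-3nk}$.
\end{proof}

\section{The Structure of the Minimizers} \label{secstructure}
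\begin{proof}[Proof of Theorem~\ref{thmstructure}] We may assume that~$k_0 \geq 108 n^2$. If~\eqref{hierarchy} holds, then~\eqref{m2} yields~$C \geq \T(\rho) \geq \Theta k^2$. In any case, Theorem~\ref{thmspace} gives~$\Sact(\rho) \leq C^{-D}$.

Statement~(a) is Markov's inequality. If~$U$ is the ball in~(b), then Lemma~\ref{lemmadiag} shows that~$\rho(U)^2\, (\Tr x)^4 \leq 18\, n^4\, \Sact(\rho)$, which proves~(b). Statement~(c) follows from Lemma~\ref{lemmacover}. For~(d), divide the cube into~$\lceil C^p \rceil^d \leq C^{(p+1)d}$ subcubes of side at most~$C^{-p}$. Their images have diameter at most one and cover the support of~$\rho$. By~(c), $(p+1)\,d \geq D-1$.
\end{proof}

In much of the recent literature, the boundedness constraint is replaced by a Lagrange multiplier~$\kappa>0$, and one minimizes the reduced action~$\Sact + \kappa \T$ (see for example~\cite[Section~6]{flows}). Our results apply to this formulation as well.

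\begin{Corollary} \label{correduced}
Let~$k$, $c$ and~$D$ be as in Theorem~\ref{thmspace}. Suppose that~$\rho$ minimizes~$\Sact + \kappa \T$ under~{\rm{(TC)}} or~{\rm{(IC)}}, where~$\kappa>0$. If~\eqref{hierarchy} holds, then so do the statements~{\rm{(a)--(d)}} of Theorem~\ref{thmstructure} with~$C = \T(\rho)$. Moreover,
\[ \kappa \geq \exp \big( -2c\, k^{1/6} \big) \qquad \text{implies} \qquad \int \Tr(x^2)\, d\rho(x) \leq 3 \sqrt{\Theta}\: k^2 \:. \]
\end{Corollary}
\begin{proof} The measure~$\rho$ minimizes~$\Sact$ under~(BC) with~$C=\T(\rho)$, which gives the first claim. For the second, we compare~$\rho$ with the admissible measures for~$C=\Theta k^2$. By~\eqref{collapse},
\[ \kappa\, \T(\rho) \leq \Sact_{\min}(\Theta k^2) + \kappa\, \Theta k^2 \leq \exp \big( -2c\, k^{1/6} \big) + \kappa\, \Theta k^2 \:. \]
Thus~$\T(\rho) \leq \Theta k^2 + 1$, and it remains to apply~\eqref{m2}.
\end{proof} \noindent
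In other words, unless~$\kappa$ is exponentially small in~$k^{1/6}$, the matrices of a minimizer are in quadratic mean at most a universal multiple of their mean trace. In the language of the introduction, the reduced action then does not produce a small value of~$m \varepsilon$.

We end with the limitations of these results. The constants~$\Theta$ and~$k_0$ are large, and we have not tried to optimize them. We do not know whether the transition takes place at a single value of~$C/k^2$. The true exponent in~\eqref{collapse} is only located between the orders~$k^{1/6}/\log k$ and~$k$. Finally, Theorem~\ref{thmstructure} concerns global minimizers. The measures of Section~\ref{secspace} are not close to a Dirac sea, and they are not required to be invariant under translations. Our results therefore leave room for a physical vacuum which is a local minimizer, as in~\cite{noether}, or a minimizer of an equivariant principle, as in~\cite[Section~4]{BF}. They show that, on large finite-dimensional particle spaces, a vacuum with the two features named in the introduction cannot arise from global minimization alone.

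\end{document}
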